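\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\Dyes}{\mathcal{D}_{\yes}}
\newcommand{\Dno}{\mathcal{D}_{\no}}

\title{Determining the query complexity of non-adaptive\\ junta testing up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\Theta(k^{3/2}/\eps)$ non-adaptive queries are necessary and sufficient to $\eps$-test whether $f\colon\zo^n\to\zo$ is a $k$-junta, whenever $k\le(1-\Omega(1))n$ and $2^{-(1-\Omega(1))k}\le\eps\le1/6$. This removes every logarithmic factor from the lower bound of Chen, Servedio, Tan, Waingarten and Xie and from the upper bound of Blais. Neither $\Omega(1)$ can be replaced by $o(1)$. For the same range of $\eps$ we determine the complexity up to a constant factor for every $n>k$ and every bound $\delta\le 1/6$ on the probability of rejecting a junta. In particular, it is $\Theta(k\log k/\eps)$ for $n=k+1$, and it is $\Theta(k^2/\eps)$ for one-sided testers when $n\ge2k$.
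\end{abstract}

\section{Introduction}

A property tester reads a few values of an unknown function and decides whether the function has a given property or is far from having it. The tester is \emph{non-adaptive} if it fixes all its queries before seeing any answer. This paper asks how many queries such a tester needs when the property is that of depending on few variables.

A function $f\colon\zo^n\to\zo$ is a \emph{$k$-junta} if it depends on at most $k$ variables. It is \emph{$\eps$-far} from $k$-juntas if it differs from each of them on at least $\eps2^n$ inputs. Let $Q_\delta(n,k,\eps)$ be the least worst-case number of queries of a non-adaptive randomized algorithm that rejects each $k$-junta with probability at most $\delta$ and rejects each $\eps$-far function with probability at least $5/6$. The usual two-sided model is $\delta=1/6$, and one-sided error is $\delta=0$.

For adaptive testers, Blais \cite{Bla09} gave an upper bound of $O(k\log k+k/\eps)$. Sa\u{g}lam \cite{Sag18}, improving on Chockler and Gutfreund \cite{CG04}, proved that this is optimal for constant $\eps$. Bshouty and Haddad \cite{BH26} recently gave an $O(k2^k+1/\eps)$ upper bound, which is better when $\eps$ is extremely small.

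The non-adaptive problem was introduced by Fischer et al.\ \cite{FKRSS04}, who gave a two-sided tester with $\widetilde O(k^2)/\eps$ queries and conjectured that this is optimal. Blais \cite{Bla08} refuted the conjecture with a two-sided tester that makes $O(k^{3/2}\log^3k/\eps)$ queries. After several lower bounds that are nearly linear in $k$ \cite{Bla08,BGMW13,STW15}, Chen, Servedio, Tan, Waingarten and Xie \cite{CSTWX17} proved a lower bound of $\widetilde\Omega(k^{3/2}/\eps)$ for $k\le\alpha n$, where $\alpha<1$ is any constant. Written out, their bound is
\[
\Omega\left(\frac{k^{3/2}}{\eps\cdot\log^3k\cdot\log^3(k/\eps)}\right).
\]
To our knowledge these were the best bounds available. They are a factor $\log^9k$ apart for constant $\eps$. The gap is polynomial in $k$ for small $\eps$, since the displayed expression drops below $1/\eps$ once $\eps\le2^{-\sqrt k}$. The lower bound also does not apply when $n-k=o(n)$.

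\subsection{Our results}

We improve both bounds so that they meet, and we remove the restriction on $k$.

\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1)$. Let $1\le k<n$, $\ 2^{-(1-\gamma)k}\le\eps\le1/6$ and $0\le\delta\le1/6$, and put $d=\min\{k,n-k\}$. Then
\[
Q_\delta(n,k,\eps)=\Theta\left(\frac k\eps\cdot\sqrt{d\cdot\min\{d,\ln(1/\delta)\}}\cdot\log\frac{2k}{d}\right),
\]
where $\ln(1/0)=\infty$ and the implied constants depend only on $\gamma$.
\end{theorem}

The main special cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & two-sided error & one-sided error\\ \hline
$k\le\alpha n$, constant $\alpha<1$ & $\Theta(k^{3/2}/\eps)$ & $\Theta(k^2/\eps)$\\
$n=k+d$ with $d\le k$ & $\Theta(k\sqrt d\,\log(2k/d)/\eps)$ & $\Theta(kd\log(2k/d)/\eps)$\\
$n=k+1$ & $\Theta(k\log k/\eps)$ & $\Theta(k\log k/\eps)$
\end{tabular}
\end{center}
Thus the quadratic dependence on $k$ conjectured in \cite{FKRSS04} is correct for one-sided testers. We also show that $\gamma$ cannot tend to zero.

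\begin{theorem}\label{thm:sharp}
If $k\to\infty$ and $\eps\le2^{-(1-o(1))k}$, then $Q_{1/6}(n,k,\eps)=o(k^{3/2}/\eps)$, uniformly in $n$.
\end{theorem}

Hence, for $2^{-n}\le\eps\le1/6$ and $k\to\infty$, the two-sided complexity is $\Theta(k^{3/2}/\eps)$ \emph{if and only if} $n-k=\Omega(k)$ and $\eps\ge2^{-(1-\Omega(1))k}$. We prove upper and lower bounds for smaller $\eps$ as well, but there they do not match, and we leave that range open. We make no claims about running time.

\subsection{High-level overview of the proofs}

For $a,b\ge1$ let
\[
\Phi_\delta(a,b)=a\sqrt{d\cdot\min\{d,\ln(1/\delta)\}}\cdot\log(2a/d),\qquad\text{where }d=\min\{a,b\}.
\]
Throughout, $\kappa=\log(2+\eps2^k)$. We prove the following two bounds, with absolute constants, for all $1\le k<n$ and $0\le\delta\le1/6$.

\begin{theorem}\label{thm:lower}
If $2^{-n}\le\eps\le1/6$, then $Q_\delta(n,k,\eps)=\Omega(\Phi_\delta(\kappa,n-k)/\eps)$.
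\end{theorem}

\begin{theorem}\label{thm:upper}
If $0<\eps\le1$, then $Q_\delta(n,k,\eps)=O(\Phi_\delta(k,n-k)/\eps)$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Its hypothesis gives $\gamma k\le\kappa\le k+1$, and changing $a$ by a constant factor changes $\Phi_\delta(a,b)$ by at most a constant factor. In the rest of this overview we take $n=2k$, $\delta=1/6$ and $\kappa=\Theta(k)$.

\paragraph{The lower bound.}
We use a variant of the addressing construction of \cite{CSTWX17}. A random set $M$ of variables selects one of many independent functions of the other variables, and each relevant variable outside $M$ appears in about an $\eps/\sqrt k$ fraction of these functions. As in \cite{CSTWX17}, everything the tester learns can be summarized by one bit per variable.

The logarithmic losses disappear when the \emph{size} of $M$ is also random. The number of chances that a query set has to observe a variable $i\notin M$ equals the increase in its number of distinct projections when $i$ is added to $M$. These increases telescope as $M$ grows, so $q$ queries give an average variable only $O(q/k)$ chances. A direct relative entropy calculation then finishes the proof.

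\paragraph{The upper bound.}
We measure influences by the two-query test of \cite{FKRSS04}. Following \cite{Bla08}, we classify far functions by their number $\ell$ of excess influential variables, and we subsample when $\ell$ is large. The critical case has $k+\sqrt k$ variables of influence $\eta\approx\eps/\sqrt k$. Testing each variable $O(1/\eta)$ times misses a constant fraction of them, and missing only $\sqrt k$ of them costs an extra factor $\log k$.

We avoid this factor with a telescoping estimator, an idea from multilevel Monte Carlo \cite{Hei01,Gil08}. We label all variables crudely, and correct the count using more accurate labels on geometrically smaller samples. The difficulty is that variables of small positive influence have unpredictable labels, so the corrections may have large variance. We show that at the first level where this happens, the count is already so far from the threshold that the answer is clear. The algorithm therefore needs only a stopping rule, which it applies after all queries have been made.

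\subsection{Organization and notation}

Section~\ref{sec:dist} defines the hard distributions, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:count} solves an intermediate counting problem, which Section~\ref{sec:upper} uses to prove Theorem~\ref{thm:upper}. Theorem~\ref{thm:sharp} is proved in Appendix~\ref{app:sharp}.

We write $\log$ for $\log_2$ and measure relative entropy $\KL$ in nats. The projection of $x$ to $S\subseteq[n]$ is $x_{|S}$, and $X_{|S}=\{x_{|S}:x\in X\}$. An edge of the cube is \emph{bichromatic} if $f$ differs on its endpoints. Adding dummy variables preserves the distance to $k$-juntas, so $Q_\delta$ is non-decreasing in $n$. We use Bernstein's inequality in the following form.

\begin{fact}[\cite{Fre75,Hoe63}]\label{fact:bern}
Let $Y$ be a sum of martingale differences, each at most $b$ in absolute value, whose conditional variances sum to at most $V$. For every $L>0$,
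\[
\Pr\big[\,|Y|>\sqrt{2VL}+bL\,\big]\le2e^{-L}.
\]
The bound also holds for the centered sum of a sample drawn without replacement, with the values of $b$ and $V$ for sampling with replacement.
\end{fact}

\section{The hard distributions $\Dyes$ and $\Dno$}\label{sec:dist}

In this section $\kappa$ exceeds a sufficiently large absolute constant and $\eps\le1/6$. In Sections~\ref{sec:dist} and~\ref{sec:lower} we use the parameters
\begin{align*}
w&=\lfloor(\kappa-1)/4\rfloor, & d&=\min\{n-k,\lfloor10^{-8}w\rfloor\}, & L&=\min\{d,\ln(1/\delta)\},\\
\lambda&=\sqrt{dL}, & p&=3\eps/\lambda.
\end{align*}
Then $1\le L\le\lambda\le d$, $\ p\le1/2$ and $\eps2^k\ge2^{4w}$. By monotonicity in $n$ we may assume that $n=k+d$.

A function from $\Dyes$ or $\Dno$ is drawn in four steps.
\begin{enumerate}
\item Choose $t$ uniformly from $\{k-2w,\dots,k-w-1\}$, and then a uniformly random set $M\subseteq[n]$ of size $t$. Put $m=n-t$. We call the strings $y\in\zo^M$ \emph{addresses}.
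\item Put each element of $\overline M$ in a set $I$ independently with probability $z$. For $\Dyes$ and $\Dno$ respectively, $z$ equals
\[
z_\yes=\frac{d+12\lambda}{m},\qquad z_\no=\frac{\max\{0,d-12\lambda\}}{m}.
\]
\item Independently for each address $y$, choose a uniform bit $b_y$, and a set $S_y$ that contains each element of $\overline M\setminus I$ independently with probability $p$.
\item Define $f(x)=b_y\oplus\bigoplus_{i\in S_y}x_i$, where $y=x_{|M}$.
\end{enumerate}
We always have $t\ge2w$, $\ \eps2^t\ge2^{2w}$, $\ w\le m\le3w$ and $d/m\le z_\yes\le1/2$.

\subsection{A function from $\Dyes$ is likely to be a $k$-junta}

\begin{lemma}\label{lem:yes}
With probability at least $1-e^{-5L}$, the function $f\sim\Dyes$ is a $k$-junta.
\end{lemma}
\begin{proof}
The function ignores $I$, so it is a $k$-junta if $|I|\ge d$. Given $M$, the size $|I|$ is binomial with mean $d+12\lambda\le13d$. The Chernoff bound gives $\Pr[|I|<d]\le\exp(-144\lambda^2/(26d))\le e^{-5L}$.
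\end{proof}

\subsection{A function from $\Dno$ is likely to be $\eps$-far from $k$-juntas}

\begin{lemma}\label{lem:no}
With probability at least $0.99$, the function $f\sim\Dno$ is $\eps$-far from $k$-juntas.
\end{lemma}
\begin{proof}
Fix $M$. We have $|I|\le d-\lambda$ except with probability $1/121$. Indeed, $I$ is empty if $d\le12\lambda$. Otherwise $|I|$ has mean $d-12\lambda$ and variance at most $d\le\lambda^2$, and Chebyshev's inequality applies. Fix such an $I$. Every $k$-junta ignores some set $U$ of $d$ variables, and we distinguish two kinds of $U$.

\emph{Sets that meet $M$.} Let $i\in M$. Consider the $2^{t-1}$ pairs of addresses that differ only at $i$, and for each pair the fraction of bichromatic edges between its two subcubes. These fractions are independent and have mean $1/2$. By Hoeffding's inequality, except with probability $\exp(-2^t/36)$, at least a third of all edges in direction $i$ are bichromatic. Then $f$ is $1/6$-far from every function that ignores $i$. A union bound over $i\in M$ costs $t\exp(-2^t/36)$.

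\emph{Sets inside $\overline M$.} Here $|U\setminus I|\ge\lambda$, so each $S_y$ meets $U$ independently with probability at least $1-e^{-3\eps}\ge2.3\eps$. Except with probability $\exp(-\Omega(\eps2^t))$, this happens for at least $2\eps2^t$ addresses. A function that ignores $U$ differs from $f$ on half the points with each such address, and hence on at least $\eps2^n$ points. A union bound over $U$ costs $2^{3w}\exp(-\Omega(2^{2w}))$.

For large $w$ the three failure probabilities sum to less than $0.01$.
\end{proof}

\section{A lower bound for distinguishing $\Dyes$ from $\Dno$}\label{sec:lower}

Fix a set $X\subseteq\zo^n$ of at most $q$ queries. A variable $i\notin M$ \emph{splits} an address $y$ if two queries with address $y$ differ at $i$. The number of addresses split by $i$, and its average over $i$, are
\[
q_i=\big|X_{|M\cup\{i\}}\big|-\big|X_{|M}\big|,\qquad \bar q=\frac1m\sum_{i\notin M}q_i .
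\]

\subsection{An average variable splits few addresses}

The next argument is a discrete form of integrating the Margulis--Russo formula.

\begin{lemma}\label{lem:split}
$\E_M[\bar q]\le q/w$.
\end{lemma}
\begin{proof}
Let $\phi(j)\in[0,q]$ be the expectation of $|X_{|S}|$ for a uniformly random set $S$ of size $j$. Adding a uniformly random new element to a uniformly random $t$-set gives a uniformly random $(t+1)$-set. Hence $\E[\bar q\mid t]=\phi(t+1)-\phi(t)$. Averaging over $t$ gives $(\phi(k-w)-\phi(k-2w))/w\le q/w$.
\end{proof}

\subsection{Few splits reveal little information}

\begin{lemma}\label{lem:kl}
Fix $M$, and let $P_\yes$ and $P_\no$ be the conditional laws of $(f(x):x\in X)$ under $\Dyes$ and $\Dno$. Then
\[
\KL(P_\no\,\|\,P_\yes)\le1152L\left(\sqrt{\frac dw}+\frac{4p\,\bar q}{\ln(w/d)}\right).
\]
\end{lemma}
\begin{proof}
Let $T_y$ be the set of variables that split $y$. On the queries with address $y$, the variables in $S_y\setminus T_y$ are constant and can be absorbed into $b_y$. The answers there are $b'_y\oplus\bigoplus_{i\in S_y\cap T_y}x_i$, where the bits $b'_y$ are uniform and independent of each other and of all the sets. So the answers are obtained, by a randomized map that does not depend on $z$, from the independent vectors
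\[
v_i=\big(\mathbf 1[i\in S_y]:\ y\text{ is split by }i\big)\in\zo^{q_i},\qquad i\notin M.
\]
The law of $v_i$ conditioned on $v_i\ne0$ does not depend on $z$ either. By data processing it suffices to bound the relative entropy of the independent bits $\mathbf 1[v_i=0]$.

Put $u_i=(1-p)^{q_i}\ge e^{-2pq_i}$, so that $\Pr[v_i=0]=z+(1-z)u_i\ge\max\{z,u_i\}$. A variable with $q_i=0$ contributes nothing. For the others we use $\KL(\mathrm{Ber}(a)\|\mathrm{Ber}(b))\le(a-b)^2/(b(1-b))$ and $z_\yes-z_\no\le24\lambda/m$. The contribution of $i$ is at most
\[
\frac{(24\lambda/m)^2(1-u_i)^2}{\max\{z_\yes,u_i\}(1-z_\yes)(1-u_i)}
\le\frac{1152\,dL}{m^2\max\{d/m,u_i\}}
\le\frac{1152L}{m}\min\Big\{1,\frac dw\,e^{2pq_i}\Big\}.
\]
If $4pq_i\le\ln(w/d)$, the last minimum is at most $\sqrt{d/w}$. Otherwise it is at most $1\le 4pq_i/\ln(w/d)$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

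Consider a tester with $q$ queries, and suppose first that $\kappa$ is large. By Lemmas~\ref{lem:no} and~\ref{lem:yes}, it rejects $\Dno$ with probability $a\ge0.8$ and rejects $\Dyes$ with probability $b\le\delta+e^{-5L}\le1.02e^{-L}$. The binary entropy of $a$ is at most $0.51$ nats, so
\[
\KL(\mathrm{Ber}(a)\,\|\,\mathrm{Ber}(b))\ge a\ln(1/b)-0.51\ge0.8(L-0.02)-0.51\ge L/4 .
\]
The tester's coins, which determine $X$, are independent of $M$, and both have the same law in the two cases. Data processing, the chain rule, and Lemmas~\ref{lem:split} and~\ref{lem:kl} therefore give
\[
\frac L4\le1152L\left(10^{-4}+\frac{4pq}{w\ln(w/d)}\right).
\]
Thus $q=\Omega(w\lambda\ln(w/d)/\eps)$. This is $\Omega(\Phi_\delta(\kappa,n-k)/\eps)$ for the original value of $n$, because $w=\Theta(\kappa)$, $\ d=\Theta(\min\{\kappa,n-k\})$ and $w/d\ge10^8$.

If $\kappa$ is bounded by a constant, we only need $q=\Omega(1/\eps)$. Let $f$ be the indicator of a uniformly random set of $\lceil\eps2^n\rceil\le2\eps2^n$ points of even weight. It has at least $\eps2^n$ bichromatic edges in every direction, so it is $\eps$-far from $k$-juntas. Each query sees a $1$ with probability at most $4\eps$. Distinguishing $f$ from the zero function thus requires $4\eps q\ge2/3$.\qed

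\section{The Block-Counting problem}\label{sec:count}

We now turn to the upper bound. A \emph{probe} of $S\subseteq[n]$ draws a uniform $x$, obtains $x'$ by resampling the coordinates in $S$, and \emph{succeeds} if $f(x)\ne f(x')$. This is the independence test of \cite{FKRSS04}. With $F=(-1)^f$, its success probability is
\begin{equation}\label{eq:inf}
\Inf(S)=\frac12\sum_{U:\,U\cap S\ne\emptyset}\widehat F(U)^2 .
\end{equation}
Hence $\Inf$ is monotone and subadditive. We call $S$ \emph{relevant} if it contains a variable on which $f$ depends. Given $\eta\in(0,1]$, we call $S$ \emph{heavy} if $\Inf(S)\ge\eta$. A probe of an irrelevant set never succeeds.

An instance of \textsf{Block-Counting} consists of $N$ disjoint, possibly empty, subsets of $[n]$, called \emph{blocks} and identified with $[N]$, together with $\eta$ and integers $K\ge0$ and $g\ge1$. It is a \emph{yes-instance} if at most $K$ blocks are relevant, and a \emph{no-instance} if at least $K+g$ blocks are heavy.

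\begin{lemma}\label{lem:count}
Let $1\le L\le g$. \textsf{Block-Counting} can be solved non-adaptively, with error at most $2e^{-L}$ on yes-instances and at most $e^{-L}+0.01$ on no-instances, using either
\begin{enumerate}
\item[(a)] $O\big(\frac N\eta\log(2+NL/g^2)\big)$ queries, which do not depend on $K$; or
\item[(b)] $O\big(\frac k\eta\log^3(2+NL/g^2+N/k)\big)$ queries, provided that $K\le2k$.
\end{enumerate}
\end{lemma}

\subsection{Noisy labelings of the blocks}

\begin{claim}\label{cl:label}
For $0<\zeta\le1/2$ there is a random set $Z\subseteq[N]$, determined by non-adaptive probes, such that each heavy block lies in $Z$ with probability at least $1-\zeta$, and on a yes-instance the number of irrelevant blocks in $Z$ is stochastically dominated by $\mathrm{Bin}(N,\zeta)$. For any $R\subseteq[N]$ chosen in advance, $Z\cap R$ can be found non-adaptively with
\begin{enumerate}
\item[(a)] $O(|R|\log(1/\zeta)/\eta)$ queries, in one construction;
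\item[(b)] $O(\min\{|R|,k\}\log^2(1/\zeta)/\eta)$ queries, in a second construction that requires $K\le2k$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), assign $\lceil\ln(1/\zeta)/\eta\rceil$ probes to each block, and put the block in $Z$ if one of them succeeds.

For (b) we use a standard group testing design. Take $h=\lceil\log(1/\zeta)\rceil$ independent uniformly random maps from the blocks to $4k$ groups. Assign $\lceil\ln(h/\zeta)/\eta\rceil$ probes to the union of each group. Put a block in $Z$ if each of its $h$ groups has a successful probe. By monotonicity, a heavy block is omitted with probability at most $\zeta$. On a yes-instance, condition on the groups of the relevant blocks. These are at most half of the groups of each map. An irrelevant block can enter $Z$ only by landing in such a group all $h$ times. These events are independent for different blocks and have probability at most $2^{-h}\le\zeta$.

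In both constructions we perform only the probes of blocks or groups that meet $R$.
\end{proof}

\subsection{A multilevel algorithm for Block-Counting}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Assume $K+g\le N$, since otherwise we can always answer yes. Put
\[
c=10^{-5},\qquad B_t=\frac{cg^2}{16^tL},\qquad T=\min\{t\ge0:B_t<g/16\}.
\]
If $T\ge1$, then $B_{T-1}\ge g/16$, which gives
\begin{equation}\label{eq:T}
4^TL\le4\cdot16^{T-1}L\le64cg\qquad\text{and}\qquad B_T\ge g/256 .
\end{equation}
Since $g\ge L$, it follows for every value of $T$ that $2^T\le N$ and that $B_t\ge cL$ for all $t\le T$.

\medskip\noindent\emph{The algorithm.}
Let $A=1+2/c$. For $0\le t\le T$, let $Z_t$ be the set given by Claim~\ref{cl:label} with
\[
\zeta_t=e^{-A(t+1)}\min\{1,B_t/N\}.
\]
For $1\le t\le T$, independently draw a list $R_t$ of $N_t=\lceil N/2^t\rceil$ uniform blocks, with replacement. Compute
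\[
W_0=|Z_0|,\qquad W_t=W_{t-1}+\frac N{N_t}\sum_{j\in R_t}\big(\mathbf 1[j\in Z_t]-\mathbf 1[j\in Z_{t-1}]\big).
\]
Find the first $t$ with $|W_t-(K+g/2)|>2B_t$. Answer yes if $W_t<K+g/2$, and no otherwise. If there is no such $t$, answer arbitrarily.

\medskip\noindent\emph{Query complexity.}
We need $Z_t$ only on $O(N/2^t)$ blocks, which are chosen in advance. Also $\log(1/\zeta_t)=O(t+\Lambda)$, where $\Lambda=\log(2+NL/g^2)$. Up to a constant factor, the two constructions therefore cost
\[
\frac1\eta\sum_{t\ge0}\frac N{2^t}(t+\Lambda)\qquad\text{and}\qquad\frac1\eta\sum_{t\ge0}\min\Big\{\frac N{2^t},k\Big\}(t+\Lambda)^2 .
\]
These sums are bounded as stated in (a) and (b).

\medskip\noindent\emph{The labelings.}
On a yes-instance, let $H$ be a set of exactly $K$ blocks that includes all relevant ones. The Chernoff bound gives
\[
\Pr\big[|Z_t\setminus H|>B_t\big]\le(eN\zeta_t/B_t)^{B_t}\le e^{-(A-1)(t+1)cL}=e^{-2(t+1)L},
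\]
and these probabilities sum to at most $e^{-L}$. On a no-instance, let $H$ be a set of exactly $K+g$ heavy blocks. Markov's inequality gives $\Pr[|H\setminus Z_t|>B_t]\le e^{-A(t+1)}$, and these probabilities sum to less than $0.01$.

Fix $Z_0,\dots,Z_T$ for which none of these bad events occurs, and put $D_t=|Z_t\triangle H|$. For every $t\le T$,
\begin{equation}\label{eq:self}
|Z_t|\le K+2B_t-D_t\ \ \text{(yes-instance)},\qquad |Z_t|\ge K+g-2B_t+D_t\ \ \text{(no-instance)}.
\end{equation}
So a large $D_t$ pushes $|Z_t|$ toward the correct answer. Let $\tau$ be the first $t$ with $D_t>8B_t$, and let $\tau=T$ if there is none.

\medskip\noindent\emph{The sampling error.}
We have $W_t-|Z_t|=\sum_{u=1}^t\Delta_u$, where $\Delta_u=(W_u-W_{u-1})-(|Z_u|-|Z_{u-1}|)$. This $\Delta_u$ is a sum of independent centered terms, each at most $2^{u+1}$ in absolute value. Its variance is at most $2^u|Z_u\triangle Z_{u-1}|\le2^u(D_u+D_{u-1})$. Apply Fact~\ref{fact:bern} with $2^uL$ in place of $L$. Except with probability $\sum_{u\ge1}2e^{-2^uL}\le e^{-L}$, every $u$ satisfies
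\[
|\Delta_u|\le2^u\sqrt{2L(D_u+D_{u-1})}+2\cdot4^uL .
\]
Assume this, and let $1\le t\le\tau$. For $u<t$ we have $D_u\le8B_u$, so $2^u\sqrt{LD_u}\le\sqrt{8c}\,g2^{-u}$. For the last term we use $5\cdot2^t\sqrt{LD_t}\le D_t/2+13\cdot4^tL$. Together with (\ref{eq:T}) this gives
\begin{align*}
\big|W_t-|Z_t|\big|&\le5\sum_{u=0}^t2^u\sqrt{LD_u}+3\cdot4^tL\\
&\le10\sqrt{8c}\,g+\frac{D_t}2+1024cg\ \le\ \frac{D_t}2+\frac g4 .
\end{align*}
The final bound is trivial for $t=0$.

\medskip\noindent\emph{Correctness.}
On a yes-instance, (\ref{eq:self}) now shows that for all $t\le\tau$,
\[
W_t-(K+g/2)\le2B_t-D_t/2-g/4 .
\]
The right side is less than $2B_t$, so the algorithm does not answer no at any $t\le\tau$. At $t=\tau$ we have $D_\tau>8B_\tau$ or $g>16B_\tau$, so the right side is less than $-2B_\tau$. Hence the algorithm answers yes at level $\tau$ or earlier. On a no-instance, (\ref{eq:self}) gives the same bound for $(K+g/2)-W_t$, and the algorithm answers no.
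\end{proof}

\section{Reducing junta testing to Block-Counting}\label{sec:upper}

From now on $d=\min\{k,n-k\}$ and $\beta=10^{-5}$. For the analysis only, order the variables so that $\Inf(1)\ge\dots\ge\Inf(n)$. We say that $f$ is
\begin{itemize}
\item \emph{$(\ell,\eta)$-rich}, for an integer $1\le\ell\le d$, if $\Inf(k+\ell)\ge\eta$;
\item \emph{$\eps$-diffuse} if $n>2k$, $\ \Inf(2k)\le\beta\eps/k$ and $\Inf([n]\setminus[2k])\ge\eps/2$.
\end{itemize}
We give non-adaptive tests against both kinds of function, and then show that every far function is of one of these kinds.

\subsection{Rejecting rich functions with one-sided error}

\begin{lemma}\label{lem:one}
There is a test with $O(\frac k\eta\log\frac{2k}\ell)$ queries that never rejects a $k$-junta and rejects each $(\ell,\eta)$-rich function with probability at least $0.9$.
\end{lemma}
\begin{proof}
Assign the variables independently and uniformly to $N=\lceil400k^2/\ell\rceil$ blocks. Put $g=\lceil\ell/2\rceil$ and $u=\lceil\frac{8k}\eta(2\ln(eN/g)+5)\rceil$. Form $u$ independent groups, each containing each block independently with probability $1/(2k)$, and probe the union of each group once. Accept if and only if some set of $k$ blocks meets all the successful groups. A $k$-junta is always accepted.

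If $f$ is rich, fix $k+\ell\le2k$ heavy variables. The expected number of pairs of them that share a block is at most $\ell/200$. So with probability at least $0.99$ there is a set $H$ of $k+g$ heavy blocks. Let $J$ be a set of $k$ blocks and put $j=|H\setminus J|$, so that $g\le j\le2k$. A group avoids $J$ with probability at least $1/2$. Independently, it meets $H\setminus J$ with probability at least $1-e^{-j/(2k)}\ge j/(4k)$, and then its probe succeeds with probability at least $\eta$. So $J$ meets all successful groups with probability at most
\[
e^{-uj\eta/(8k)}\le(eN/g)^{-2j}e^{-5j}.
\]
The set $J$ is determined by $H\setminus J$ and $J\setminus H$, both of size at most $j$. There are thus at most $(eN/j)^{2j}\le(eN/g)^{2j}$ sets $J$ with a given $j$. The union bound over $J$ gives $\sum_{j\ge1}e^{-5j}<0.01$.
\end{proof}

\subsection{Rejecting rich functions with two-sided error}

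\begin{lemma}\label{lem:two}
Let $L\ge4$ and $\rho=dL/\ell^2$. There is a test with
\[
O\Big(\frac k\eta\cdot\log\frac{2k}d\cdot\min\{1,\rho\}\cdot\log^3(2+\rho)\Big)
\]
queries that rejects each $k$-junta with probability at most $4e^{-L}$ and rejects each $(\ell,\eta)$-rich function with probability at least $0.9$.
\end{lemma}

The proof uses a standard occupancy estimate.

\begin{claim}\label{cl:bins}
Throw $a$ balls independently and uniformly into $P$ bins, and let $Y_a$ count the nonempty bins among $N$ fixed ones. Then $|Y_a-\E Y_a|\le\sqrt{2VL}+L$ except with probability $2e^{-L}$, where $V=aN/P$. If $N=P$, we may instead take $V=a^2/N$. Moreover, $\E Y_{a+\ell}-\E Y_a\ge N\ell/(2P)$ whenever $a+\ell\le P/2$.
\end{claim}
\begin{proof}
Given the first $j-1$ balls, $Y_j-Y_{j-1}$ is Bernoulli with parameter $\pi_j=(N-Y_{j-1})/P$. Hence $(1-1/P)^{a-j}(N-Y_j)$, for $0\le j\le a$, is a martingale with increments bounded by $1$ and conditional variances at most $\pi_j(1-\pi_j)$. We have $\pi_j\le N/P$, and $1-\pi_j\le a/N$ if $N=P$. Now apply Fact~\ref{fact:bern}. The last statement follows from $\E Y_{j+1}-\E Y_j=(N/P)(1-1/P)^j$.
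\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
If $\ell\le50L$, then $1\le d/\ell\le50\rho$, and Lemma~\ref{lem:one} already meets the bound. So assume $\ell>50L$. Note that $\rho\ell\ge L$, and hence $\rho k\ge1$.

We will choose $N$ random blocks. Let $Y_a$ be the number of them that meet a fixed set of $a$ variables. We will find $G$ and $V$ with
\begin{equation}\label{eq:GV}
\E Y_{k+\ell}-\E Y_k\ge G\ge25L\qquad\text{and}\qquad VL\le G^2/50,
\end{equation}
such that each of $Y_k$ and $Y_{k+\ell}$ is within $\sqrt{2VL}+L<G/3$ of its mean, except with probability $2e^{-L}$. Set $K=\lfloor\E Y_k+G/3\rfloor$ and $g=\lceil G/3\rceil\ge L$. Except with probability $2e^{-L}$, a $k$-junta then gives a yes-instance of \textsf{Block-Counting}, and a rich function gives a no-instance. With Lemma~\ref{lem:count}, the total errors are at most $4e^{-L}$ and $3e^{-L}+0.01<0.1$ respectively. It remains to choose the blocks and count the queries.

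\medskip\noindent\emph{Case 1: $n\le2k$.} The blocks are $N=\min\{n,\lceil50\rho n\rceil\}$ distinct random singletons, and $G=\ell N/n\ge50L$. If $N=n$, then $Y_a$ is constant and we take $V=0$. Otherwise, for $a\ge k$, the quantity $N-Y_a$ counts the sampled variables in a set of size at most $d$. Fact~\ref{fact:bern} applies with $V=dN/n$, and $VL/G^2=\rho n/N\le1/50$. In both situations
\[
N=O(k\min\{1,\rho\})\qquad\text{and}\qquad \frac{NL}{G^2}=\frac nd\cdot\frac{\rho n}N\le\frac{2k}d\max\{1,\rho\},
\]
so Lemma~\ref{lem:count}(a) gives the stated cost.

\medskip\noindent\emph{Case 2: $n>2k$.} Now $d=k$. Let $N=\lceil1600\rho k\rceil$ and $P=\max\{N,4k\}$. Assign the variables independently and uniformly to $P$ bins, and take the first $N$ bins as blocks. We use Claim~\ref{cl:bins} with $G=N\ell/(2P)$.

If $N\le4k$, then $G\ge200\rho\ell\ge200L$. We take $V=N/2$, so that $VL/G^2=32\rho k/N\le1/50$. Here $NL/G^2=O(1)$ and $N=O(k\min\{1,\rho\})$, so Lemma~\ref{lem:count}(a) gives the stated cost.

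If $N>4k$, then $\rho>1/400$ and $G=\ell/2\ge25L$. We take $V=4k^2/N$, so that $VL/G^2=16\rho k/N\le1/50$. Here $K\le2k$, $\ N/k=O(\rho)$ and $NL/G^2=O(\rho^2)$, so Lemma~\ref{lem:count}(b) gives the stated cost.
\end{proof}

\subsection{Rejecting diffuse functions}

The next proof follows the ``unique variation'' argument of \cite{FKRSS04}.

\begin{lemma}\label{lem:diffuse}
For each integer $u\ge1$ there is a test with $O(uk/\eps)$ queries that rejects each $k$-junta with probability at most $5^{-u}$ and rejects each $\eps$-diffuse function with probability at least $0.9$. For $u=100k$ the test can be chosen never to reject a $k$-junta.
\end{lemma}
\begin{proof}
Let $S$ contain each variable independently with probability $1/(100k)$. Probe $S$ a total of $\lceil2000k/\eps\rceil$ times, and call it \emph{detected} if some probe succeeds. For a $k$-junta this has probability at most $0.01$.

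Let $f$ be diffuse. For $i>2k$, let $\nu_i$ be half the Fourier weight of $F$ on the sets whose largest element is $i$. By (\ref{eq:inf}),
\[
\nu_i\le\beta\eps/k,\qquad\sum_{i>2k}\nu_i\ge\eps/2,\qquad\Inf(S)\ge\sum_{i\in S,\,i>2k}\nu_i .
\]
The last sum has mean $\mu\ge\eps/(200k)$ and variance at most $\mu\beta\eps/k$. By Chebyshev's inequality it is at least $\eps/(400k)$ except with probability $800\beta$. So $S$ is detected except with probability $800\beta+e^{-5}<0.02$.

The test takes $u$ sets, each distributed as $S$, and rejects if at least half are detected. By Markov's inequality it rejects a diffuse function with probability at least $0.96$, whatever the joint law of the sets. If the sets are independent, it rejects a $k$-junta with probability at most $2^u100^{-u/2}=5^{-u}$. If they are the $100k$ parts of a random partition, at most $k$ of them can be detected for a $k$-junta.
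\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:tester}

Let $L_0=\min\{d,\ln(1/\delta)\}\ge1$ and $\lambda=\sqrt{dL_0}$. For each power of two $\ell\in[1,d]$ put
\[
s_\ell=\max\{\ell/\lambda,\lambda/\ell\},\qquad\omega_\ell=\frac1{8\sqrt{s_\ell}},\qquad\eta_\ell=\frac{\beta\eps\,\omega_\ell}\ell .
\]
The numbers $s_\ell\ge1$ grow geometrically on each side of $\lambda$, so $\sum_\ell\omega_\ell\le\frac28(1-2^{-1/2})^{-1}<1$.

\begin{claim}\label{cl:dich}
A function that is $\eps$-far from $k$-juntas is $\eps$-diffuse, or is $(\ell,\eta_\ell)$-rich for some $\ell$.
\end{claim}
\begin{proof}
Let $a_y\le1/2$ be the frequency of the minority value of $f$ on the subcube $x_{|[k]}=y$. Then
\begin{equation}\label{eq:far}
\Inf([n]\setminus[k])=\E_y[2a_y(1-a_y)]\ge\E_y[a_y]\ge\eps .
\end{equation}
If $f$ is not rich for any $\ell$, then $\sum_{j=1}^d\Inf(k+j)\le\sum_\ell\ell\cdot\Inf(k+\ell)<\beta\eps$. By subadditivity and (\ref{eq:far}), this forces $n>k+d$. Hence $d=k$ and $n>2k$. It follows that $\Inf(2k)\le\beta\eps/k$ and $\Inf([n]\setminus[2k])\ge\eps-\beta\eps$.
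\end{proof}

The tester runs one test against $(\ell,\eta_\ell)$-rich functions for each $\ell$ and, if $n>2k$, one test against diffuse functions. It rejects if any of them rejects. By Claim~\ref{cl:dich}, it rejects each far function with probability at least $0.9$. We now specify the tests.

If $\ln(1/\delta)\ge d$, then $\lambda=d$, and we use the one-sided tests of Lemmas~\ref{lem:one} and~\ref{lem:diffuse}. The latter costs $O(k^2/\eps)$ and is needed only when $d=k$. Since $\ell=d/s_\ell$, the former cost a total of
\[
O\bigg(\frac{kd}\eps\sum_\ell\frac{\log(2ks_\ell/d)}{\sqrt{s_\ell}}\bigg)=O\Big(\frac{kd}\eps\log\frac{2k}d\Big).
\]

Otherwise $\delta=e^{-L_0}$. We use Lemma~\ref{lem:diffuse} with $u=\lceil L_0\rceil+1$, at cost $O(k\lambda/\eps)$. For each $\ell$ we use Lemma~\ref{lem:two} with $L_\ell=L_0+\ln(8/\omega_\ell)\ge4$. A $k$-junta is rejected with probability at most $\delta/5+\sum_\ell\delta\omega_\ell/2<\delta$. The parameter $\rho$ at scale $\ell$ is $\rho_\ell=O((\lambda/\ell)^2\log(2s_\ell))$. Considering $\ell\ge\lambda$ and $\ell<\lambda$ separately, we get
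\[
\ell\cdot\min\{1,\rho_\ell\}\cdot\log^3(2+\rho_\ell)=O\big(\lambda\log^3(2s_\ell)/s_\ell\big).
\]
So scale $\ell$ costs
\begin{equation}\label{eq:scale}
O\left(\frac{k\lambda}\eps\cdot\log\frac{2k}d\cdot\frac{\log^3(2s_\ell)}{\sqrt{s_\ell}}\right)
\end{equation}
queries. The last factor sums to $O(1)$ over $\ell$, which proves the theorem.\qed

\appendix

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Here $\kappa=o(k)$. Put $r=\lceil2\kappa+k^{2/3}\rceil=o(k)$. Error $1/3$ on each side suffices, because a majority vote reduces it to any constant at a constant factor in cost.

\subsection{Reducing to $n=1000k^2$}

Let $n_0=1000k^2$. By monotonicity we only need to treat $n>n_0$. Suppose that $f$ is $\eps$-far from $k$-juntas.

If $f$ is $(\eps/200)$-far from $2k$-juntas, then (\ref{eq:far}), with $2k$ in place of $k$, shows that $f$ is $(k,\beta\eps/(200k))$-rich or $(\eps/200)$-diffuse. Lemmas~\ref{lem:two} and~\ref{lem:diffuse}, with large constants $L$ and $u$, reject such functions with $O(k/\eps)$ queries.

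Otherwise $f$ is within $\eps/200$ of a $2k$-junta $h$. Substitute $x_i=z_{\pi(i)}\oplus a_i$ for uniformly random $\pi\colon[n]\to[n_0]$ and $a\in\zo^n$, obtaining functions $f'$ and $h'$ of $z$. The expected distance between $f'$ and $h'$ is at most $\eps/200$. With probability at least $0.98$, this distance is at most $\eps/2$ and $\pi$ is injective on the relevant variables of $h$. Then $f'$ is $(\eps/3)$-far from $k$-juntas.

The substitution maps $k$-juntas to $k$-juntas. So we may run the two tests above on $f$ and an $(\eps/3)$-tester on $f'$, and it suffices to prove the theorem for $n=n_0$.

\subsection{A tester for $n=1000k^2$}

Apply Claim~\ref{cl:label}(b) to the $n$ singletons, with threshold $\theta=10^{-4}\eps$ and $\zeta=1/(100n)$, and call the resulting set $H$. This costs $O(k\log^2k/\eps)$ queries. If $f$ is a $k$-junta, then with probability at least $0.98$ the set $H$ contains only relevant variables and contains all variables of influence at least $\theta$. We assume this whenever $f$ is a $k$-junta.

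We reject if $|H|>k$. We make the queries for both cases below in advance, independently of $H$, and use the answers for the case that applies.

\medskip\noindent\emph{Case 1: $|H|\le k-r$.}
Query two lists of $\lceil10/\eps\rceil$ uniform points. Reject if two points agree on $H$ and have different values.

Suppose $f$ is $\eps$-far. Except with probability $e^{-10}$, the first list contains a point where $f$ takes the minority value of its subcube $x_{|H}=y$. Each point of the second list is a majority point of that subcube with probability at least $2^{-|H|-1}\ge\eps/2$. So we reject with probability at least $0.99$.

Suppose $f$ is a $k$-junta, and view it as a function of exactly $k$ variables that include $H$. Each subcube $x_{|H}=y$ has dimension $m=k-|H|\ge r$. Together these subcubes contain at most $m\theta2^k\le k2^\kappa\le2^{m/2}$ bichromatic edges. The edge-isoperimetric inequality \cite{Har64,Har76} says that a set of $a\ge1$ points of $\zo^m$ has at least $a(m-\log a)$ boundary edges. For the minority set of a subcube this is at least $a$. Hence $a\le2^{m/2}$, and the subcube in fact has at least $am/2$ bichromatic edges. Summing over subcubes, at most a $2\theta$ fraction of all points are minority points. We therefore reject with probability at most $0.01$.

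\medskip\noindent\emph{Case 2: $k-r<|H|\le k$.}
We modify the tester of Section~\ref{sec:tester} with $\delta=1/6$. Fix a constant $\sigma>1$. The test against diffuse functions costs $O(k/\eps)$. By (\ref{eq:scale}), the scales with $s_\ell>\sigma$ cost $O(\sigma^{-1/4}k^{3/2}/\eps)$ in total. A bounded number of scales remain, each with $\ell=\Theta(\sqrt k)\le r$. We replace the test at each of them as follows.

Assign the variables independently and uniformly to $4k$ bins, and take the first $N=\lceil\sqrt{kr}\rceil$ bins as blocks. Put $G=N\ell/(16k)=\Theta(\sqrt r)$ and $g=\lceil G/3\rceil$. Make the queries of Lemma~\ref{lem:count}(a) with $\eta=\eta_\ell$ and $L=L_\ell=O(1)$. Their number is
\[
O\big(\sqrt{kr}\,\log(k/r)/\eta_\ell\big)=o(k^{3/2}/\eps).
\]

Once $H$ is known, treat each block that meets $H$ as empty, by counting its probes as failures. The number of elements of $H$ in the $N$ blocks is binomial with mean at most $N/4$, so at least $N/2$ blocks survive with probability $1-o(1)$. Condition on such a placement of $H$. Let $Y_a$ count the surviving blocks that meet a fixed set of $a\le2r$ variables outside $H$, and put $k'=k-|H|<r$. By Claim~\ref{cl:bins}, $\E Y_{k'+\ell}-\E Y_{k'}\ge G$. The same claim, with $V\le rN/k=o(G^2)$, shows that $Y_a$ is within $G/3$ of its mean with probability $1-o(1)$.

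Outside $H$, a $k$-junta has at most $k'$ relevant variables, and an $(\ell,\eta_\ell)$-rich function has at least $k'+\ell$ heavy variables. With $K=\lfloor\E Y_{k'}+G/3\rfloor$, they give a yes-instance and a no-instance respectively, with probability $1-o(1)$. We may choose $K$ at this stage because the queries do not depend on it. So the new test has the error guarantees of the old one, up to $o(1)$.

\medskip
The resulting tester has error below $1/3$ and makes $(O(\sigma^{-1/4})+o(1))\,k^{3/2}/\eps$ queries. Since $\sigma$ is arbitrary, the theorem follows.\qed

\end{document}
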